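\documentclass{article}

\usepackage{natbib,hyperref}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\La}{\mathsf{a}}
\newcommand{\Lb}{\mathsf{b}}
\newcommand{\Lc}{\mathsf{c}}
\newcommand{\Hd}{\mathsf{h}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Left}{\mathcal{L}}
\newcommand{\Right}{\mathcal{R}}
\newcommand{\Main}{\mathcal{M}}
\newcommand{\Abs}{\rightsquigarrow}
\newcommand{\Down}{{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Undecidability of Tandem Duplication over Three Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A tandem duplication replaces a factor $x$ of a word by $xx$. It is the contraction rule of
non-commutative logic, read from conclusion to premise. We prove that this operation alone
can simulate arbitrary computations. For every fixed word $w$ with at least three distinct
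letters, it is r.e.-complete whether a given finite automaton accepts some word that can be
obtained from $w$ by duplications. For words with at most two distinct letters the problem is
decidable. It follows that the duplication language of $\La\Lb\Lc$ is not indexed and lies
outside the whole OI-hierarchy of higher-order languages. We also construct a regular language
over three letters whose duplication root is not recursive, and we show that the equational
theory of Kleene algebras with contraction is undecidable.
\end{abstract}

\section{Introduction}\label{S:intro}

Copying a piece of a word next to itself is one of the simplest operations on words.
\citet{ER} studied it under the name of copying systems, and it is now usually called
\emph{tandem duplication}, after the corresponding mutation of DNA. Let $D(w)$ be the set of
words obtainable from a seed $w$ by duplications. If $w$ has at most two distinct letters, then
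$D(w)$ is regular~\citep{BV,DMP}. With three letters this fails~\citep{ER,Wang}. The language
$D(w)$ is always context-sensitive, and it becomes context-free if the length of the copied
factors is bounded; \citet{LMS} discuss these facts and the basic decision problems, and leave
open where the unrestricted $D(w)$ lies between the two classes. Later work has considered the
square-free ancestors of a language, called its duplication root~\citep{Leupold}, the factors
that can be generated~\citep{JFB}, and the number of duplications needed to reach a given
word~\citep{LZZ,CP}.

The problem of classifying $D(w)$ has an algorithmic core. A grammar for $D(w)$, in any of the
usual formalisms, would let us decide whether $w$ can evolve into a word accepted by a given
finite automaton. To our knowledge, the decidability of this question has not been settled. The
undecidability results about copying that we know of all use more than a finite automaton.
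\citet{HHNS} use linear context-free languages, \citet{Horcik} combines duplication with
arbitrary rewriting rules, and \citet{CH} use the connectives of the full Lambek calculus.

A related result is a theorem of \citet{KKNS} on non-commutative linear logic. They show that
a single subexponential with \emph{non-local} contraction, and with no other structural rule,
makes the Lambek calculus undecidable. In their encoding of a word rewriting system,
contraction supplies a copy of a rule wherever one is needed, and the unit constant stands in
for the missing weakening rule. Like them, we encode a word rewriting system, but in a setting with no connectives at
all. The regular language supplies the instances of the rules, and one contraction attaches
each instance to the current configuration. We show that ordinary contraction can
imitate the non-local rule $J\,m\,J \Abs J$, which also erases the letter $m$ between the two
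copies. In contrast to the logical setting, we cannot restrict contraction to marked material,
so it might damage the configuration itself. We prevent this by keeping all configurations
square-free, an idea due to \citet{Horcik}.

We obtain the following results.

\begin{enumerate}
\item For every word $w$ with at least three distinct letters, it is r.e.-complete whether
$D(w)$ meets a given regular language (Theorem~\ref{Th:main}). The bound three is exact.
\item For such $w$, no grammar formalism in which this kind of question is decidable can
describe $D(w)$. This excludes indexed grammars, parallel multiple context-free grammars, and
every level of the OI-hierarchy (Corollary~\ref{Cor:grammars}).
\item There is a regular language over three letters whose duplication root is not recursive
(Theorem~\ref{Th:root}).
\item The equational theory of Kleene algebras satisfying $x \le xx$ is undecidable
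(Theorem~\ref{Th:KA}).
\end{enumerate}

Section~\ref{S:contr} fixes the notation and shows how to code a large alphabet by three letters.
In Section~\ref{S:queue} we turn a word rewriting system into a queue system that never
creates a square. Section~\ref{S:absorb} simulates this system by the rule $J\,m\,J \Abs J$,
and Section~\ref{S:embed} embeds that rule into ordinary contraction. The two undecidability
theorems on words are proved in Sections~\ref{S:undec} and~\ref{S:root}.
Section~\ref{S:KA} treats Kleene algebras, and Section~\ref{S:future} lists some remaining
questions.

\section{Contraction on Words}\label{S:contr}

All alphabets are finite, and $\varepsilon$ is the empty word. A \emph{square} is a word $xx$
with $x \ne \varepsilon$. A word is \emph{square-free} if none of its factors is a square, and
\emph{stutter-free} if no two adjacent letters in it are equal. We work with the inverse of
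duplication, which we call \emph{contraction}:
$$
u\,x\,x\,v \to u\,x\,v \qquad (x \ne \varepsilon).
$$
If $z \to^* z'$, then $z'$ is a \emph{reduct} of $z$. Thus
$$
D(w) = \{ z \mid z \to^* w \}.
$$
For a language $R$, let $R\Down$ be the set of reducts of its words. The \emph{duplication root}
of $R$ is the set of square-free words in $R\Down$.

Every two-letter factor of a reduct of $z$ is already a factor of $z$. In particular, reducts of
stutter-free words are stutter-free.

Duplications can produce any prescribed factor, at the price of some extra material next to it.
This is well known; \citet{JFB} prove sharper statements for bounded duplications.

\begin{lemma}\label{Lm:factor}
If every letter of a word $N$ occurs in $w$, then $wNS \to^* w$ for some word $S$.
\end{lemma}

\begin{proof}
Induction on $N$. For $N = \varepsilon$ take $S = \varepsilon$. Suppose $wNS \to^* w$, and let
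$e$ be a letter of $w$. Write $wN = uev$. Then $wNe\,vS = u\,(ev)(ev)\,S \to wNS$.
\end{proof}

A morphism $g$ is \emph{square-free} if it maps square-free words to square-free words, and
\emph{$\ell$-uniform} if the image of each letter has length $\ell \ge 1$.

\begin{theorem}\label{Th:Brand}
For every finite alphabet there is a uniform square-free morphism from the words over this
alphabet into $\{\La,\Lb,\Lc\}^*$.~{\rm\citep{Brandenburg}}
\end{theorem}

We shall apply such a morphism to words that do contain squares. The next lemma says that it
creates no new ways of contracting. Its proof is the usual synchronisation argument.

\begin{lemma}\label{Lm:code}
Let $g$ be an $\ell$-uniform square-free morphism, and let $z$ be stutter-free.
\begin{enumerate}
\item\label{Stm:sync} The morphism $g$ is injective, and each occurrence of a word $g(e)$ in
$g(z)$, where $e$ is a letter, is the image of an occurrence of $e$ in $z$.
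\item\label{Stm:square} If $g(z) = uxxv$ with $x \ne \varepsilon$, then $\ell$ divides $|x|$
and $uxv = g(z')$, where $z'$ is obtained by contracting a square of $z$. This square contains
every letter of $z$ whose image lies inside $xx$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $e \ne e'$, then $g(ee')$ is square-free, so $g(e) \ne g(e')$. Suppose that $g(e)$
straddles the images of two adjacent letters $e_1 e_2$ of $z$. Then $g(e) = tt'$, where $t$ is a
non-empty suffix of $g(e_1)$ and $t'$ is a non-empty prefix of $g(e_2)$. Now $g(e_1 e)$ contains
$tt$ and $g(e e_2)$ contains $t't'$. Hence $e_1 = e = e_2$, but $z$ is stutter-free.

2. Suppose that neither copy of $x$ contains the whole image of a letter of $z$. Then $xx$ lies
in the image of a factor of $z$ of length at most three. Such a factor is square-free, which is
a contradiction. So one copy contains the image of a letter, and Statement~\ref{Stm:sync},
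applied to the other copy, shows that $\ell$ divides $|x|$.

If $xx$ starts at the beginning of the image of a letter, then it is the image of a square, and
we are done. Otherwise $z$ has a factor $e_1\, y\, e_2\, y\, e_3$ such that
$x = t\,g(y)\,s$, where $t$ is a non-empty suffix of $g(e_1)$, $s$ is a non-empty prefix of
$g(e_3)$, and $g(e_2) = st$. The word $g(e_1 e_2 e_3)$ contains $tsts$, so $e_1 = e_2$ or
$e_2 = e_3$. Accordingly, $e_1 y\, e_2 y$ or $y e_2\, y e_3$ is a square. It contains $y e_2 y$,
and contracting it replaces $e_1 y e_2 y e_3$ by $e_1 y e_3$. The image of the resulting word is
$uxv$.
\end{proof}

Conversely, $z \to z'$ implies $g(z) \to g(z')$. So for stutter-free $z$ the reducts of $g(z)$
are exactly the images of the reducts of $z$.

\section{Queue Systems without Squares}\label{S:queue}

Like \citet{KKNS}, we reduce from the word problem. A word rewriting system over $\Af$ is a
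finite set $P$ of pairs $(\alpha,\beta)$ of non-empty words. It acts by
$u\alpha v \Rightarrow u\beta v$, and it is \emph{symmetric} if $(\alpha,\beta) \in P$ implies
$(\beta,\alpha) \in P$.

\begin{theorem}\label{Th:Post}
There are a symmetric word rewriting system $P$ and a word $\delta \in \Af^+$ such that the set
$\{ \gamma \in \Af^+ \mid \gamma \Rightarrow^* \delta \}$ is
r.e.-complete.~{\rm\citep{Markov,Post}}
\end{theorem}

We fix these $P$ and $\delta$ for the rest of the paper.

A \emph{queue system} has an alphabet $A$, a finite set of states, and a finite set of rules
$(s,a) \mapsto (s',\omega)$, where $s$ and $s'$ are states, $a \in A$, and $\omega \in A^*$ has
length at most two. No rule starts in the distinguished \emph{halting} state $h$. A
configuration is a pair $(s,v)$ with $v \in A^*$, and the rule above makes the step
$$
(s, av) \vdash (s', v\omega).
$$
Several rules may apply to one configuration. We say that a configuration $C$ \emph{halts} if
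some configuration with state $h$ is reachable from it. We call $C$ \emph{safe} if, in every
configuration reachable from $C$ (including $C$), the queue is square-free and has length at
least two.

Let $\tau \notin \Af$ be a new letter. It takes no part in rewriting, and will serve in
Section~\ref{S:undec} to tell apart several runs on the same input.

\begin{lemma}\label{Lm:queue}
There are a queue system, a subset of its alphabet whose symbols are called \emph{tagged}, and a
computable assignment of a configuration $C(\tau^j\gamma)$, with a state other than $h$, to each
$j \ge 0$ and $\gamma \in \Af^+$, such that:
\begin{enumerate}
\item\label{Stm:safe} $C(\tau^j\gamma)$ is safe, and every configuration reachable from it has
exactly $j$ tagged symbols in its queue;
\item\label{Stm:halt} for $j \ge 1$, the configuration $C(\tau^j\gamma)$ halts if and only if
$\gamma \Rightarrow^* \delta$;
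\item\label{Stm:reach} $C(\delta)$ does not halt, and $C(\gamma)$ is reachable from $C(\delta)$
if and only if $\gamma \Rightarrow^* \delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0 t_1 t_2 \ldots$ be the Thue--Morse word, given by $t_0 = 0$, $t_{2i} = t_i$, and
$t_{2i+1} = 1 - t_i$. It has no factor $exexe$ with $e$ a letter~\citep{Thue}. Put
$\theta_i = (t_i, t_{i+1})$. A square in $\theta = \theta_0\theta_1\theta_2\ldots$ would give
such a factor, so $\theta$ is square-free. Moreover, $\theta_i$ determines
$\theta_{2i} = (t_i, 1-t_i)$ and $\theta_{2i+1} = (1-t_i, t_{i+1})$.

Let $B = \Af \cup \{\tau, \Box\}$, where $\Box$ is a blank. For $u \in B^+$, let $\bar{u}$ be
$u$ with the blanks erased. Consider four operations on $u$.
\begin{itemize}
\item \emph{Rewriting} applies one of the following length-preserving rules to a factor:
$\alpha\,\Box^{|\beta|} \Rightarrow \beta\,\Box^{|\alpha|}$ for $(\alpha,\beta) \in P$, or
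$e\,\Box \Rightarrow \Box\,e$ or $\Box\,e \Rightarrow e\,\Box$ for $e \in \Af$.
\item \emph{Stretching} inserts a blank after each letter.
\item \emph{Trimming} erases some blanks at the end, but keeps the first letter.
\item \emph{Testing} leaves $u$ unchanged, and succeeds if $\bar{u} \in \tau^+\delta$.
\end{itemize}
Each of them is performed by a non-deterministic finite automaton that reads $u$ from left to
right. For rewriting and testing, the automaton outputs one letter for each letter read; in
rewriting, it guesses the rule and its position. For stretching, it outputs two letters for each
letter read. For trimming, it copies a non-empty prefix, and then reads blanks without output.
We arrange that a step outputs one $\tau$ if it reads $\tau$, and none otherwise. The four
automata share a non-accepting initial state $s_0$, which has no incoming transitions, and are
otherwise disjoint.

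The queue alphabet is $A = (B \times \{0,1\}^2) \cup \{\#\}$. A symbol is tagged if its first
component is $\tau$. For $u = u_0 \ldots u_{n-1} \in B^+$ put
$$
C(u) = \bigl(s_0,\ (u_0,\theta_0) \ldots (u_{n-1},\theta_{n-1})\,\#\bigr).
$$
The queue system runs one of the automata on the first components and appends its output to the
queue. If a step outputs one letter, then the second component $\theta_i$ is copied. If it
outputs two letters, then they receive the second components $\theta_{2i}$ and $\theta_{2i+1}$.
On reading $\#$ in an accepting state, the system appends $\#$ and goes to $s_0$, except that
after a test it goes to $h$. A completed round thus leads from $C(u)$ to $C(u')$, where $u'$ is a
result of rewriting, stretching or trimming $u$, or else to the halting state.

1. At any moment, even after a wrong guess, the queue has the form $v_1 \# v_2$. Here
$v_1 v_2 \ne \varepsilon$, and the second components of each of $v_1$ and $v_2$ form a factor of
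$\theta$. A square cannot contain the unique symbol $\#$, so the queue is square-free. No step
changes the number of tagged symbols.

2 and 3. If $\bar{u} = \tau^j\gamma$, then each operation yields a word $u'$ with
$\bar{u}' = \tau^j\gamma'$ and $\gamma \Rightarrow^* \gamma'$. Conversely, every step
$\gamma \Rightarrow \gamma'$ can be imitated: stretch until there are enough blanks after the
last $\tau$, move them into place, and apply the padded rule. This gives Statement~\ref{Stm:halt}.
For $j = 0$ no test succeeds, and we can remove all blanks by moving them to the end and
trimming. Since $P$ is symmetric, this gives Statement~\ref{Stm:reach}.
\end{proof}

We fix this queue system as well.

\section{Absorbing Contraction}\label{S:absorb}

Our intermediate system is \emph{absorbing contraction}:
$$
U\,J\,m\,J\,V \Abs U\,J\,V, \qquad
\text{where $J \ne \varepsilon$, and $m$ is a letter or $\varepsilon$.}
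$$
The factor $JmJ$ is the \emph{redex}, and $m$ is its \emph{gap}. A word without redexes is
\emph{irreducible}. A step is \emph{odd} if $m$ is a letter and $|J|$ is odd. We shall carry out
the simulation by odd steps, and prove that it remains faithful when all steps are allowed.

Two observations are used throughout. A step preserves the first and the last letter of a word.
A letter that occurs only once in a word cannot belong to $J$, so it can take part in a redex
only as the gap.

\subsection*{The Encoding}

The alphabet $\Delta$ consists of:
\begin{itemize}
\item \emph{tape letters} $(a,i)$, where $a \in A$ and the \emph{counter} $i$ is an integer
modulo $4$;
\item \emph{left heads}, namely a letter $\Hd$ and all triples $(s,\omega,\kappa)$, where
$s \ne h$ is a state, $\omega \in A^*$, $|\omega| \le 2$, and $\kappa \in \{0,1\}$;
\item two \emph{right heads} $q_0$ and $q_1$;
\item two \emph{markers} $\lhd$ and $\rhd$.
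\end{itemize}
The heads $(s,\omega,\kappa)$ and $q_{\kappa'}$ are \emph{matched} if $\kappa = \kappa'$, and
\emph{unmatched} otherwise. These bits make the two ends of the queue take turns, as in the
alternating bit protocol~\citep{ABP}.

A word of tape letters is \emph{ascending} if the counter increases by one from each letter to
the next. For $v = a_1 \ldots a_n \in A^+$ and $i \in \{0,2\}$, let
$$
[v]_i = (a_1,i)(a_1,i+1)\,(a_2,i+2)(a_2,i+3) \ldots (a_n,i+2n-2).
$$
Each symbol is written twice, except the last, so this is an ascending word of odd length. For a
tape letter $f = (a,i)$ and $|\omega| \le 2$, let $\varphi(f,\omega)$ be $\varepsilon$,
$(a,i+1)(b,i+2)$, or $(a,i+1)(b,i+2)(b,i+3)(b',i+4)$, according as $\omega$ is $\varepsilon$,
$b$, or $bb'$. Then $f\,\varphi(f,\omega)$ is ascending and has length at most five. If $f$ is
the last letter of $[v]_i$, then $[v\omega]_i = [v]_i\,\varphi(f,\omega)$.

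\begin{lemma}\label{Lm:asc}
\begin{enumerate}
\item\label{Stm:asc} Every redex of an ascending word has $|J| \ge 3$ and length at least seven.
Contracting it gives an ascending word with the same first three letters and the same last
letter.
\item\label{Stm:irr} If $v$ is square-free, then $[v]_i$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The two copies of $J$ begin with the same counter, so $4$ divides $|Jm|$. The result $UJV$ is
ascending because $UJ$ and $JV$ are, and it keeps the prefix $UJ$ and the suffix $JV$.

2. Suppose there is a redex, and let $|Jm| = 2r$. Number the positions of $[v]_i$ from zero, so
that position $n$ carries the symbol $a_{\lfloor n/2 \rfloor + 1}$. The symbols at positions $n$
and $n + 2r$ agree for at least $2r-1$ consecutive values of $n$. Hence $a_j = a_{j+r}$ for $r$
consecutive values of $j$, and $v$ contains a square.
\end{proof}

A \emph{code} of a configuration $(s,v)$, with $s \ne h$ and $v \neq \varepsilon$, is any word
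$$
(s,\omega,\kappa)\ [v]_i\ q_\kappa \qquad
(|\omega| \le 2,\ \kappa \in \{0,1\},\ i \in \{0,2\}).
$$
A configuration has finitely many codes, and a code determines its configuration.

The rules of the queue system are represented by words of four kinds.
\begin{itemize}
\item A \emph{pop block} for a rule $(s,a) \mapsto (s',\omega')$ is a word
$$
p'\; e\, d\, c\; p\; c\, d\, y\; q_\kappa .
$$
Here $c$ and $d$ are tape letters, $cdy$ is ascending, $e$ is the first letter of $y$, and $c$
carries the symbol $a$. Further, $p = (s,\omega,\kappa)$ for some $\omega$, and
$p' = (s',\omega',1-\kappa)$ if $s' \ne h$, while $p' = \Hd$ if $s' = h$.
\item A \emph{push block} is a word
$$
p\; y\; q_{1-\kappa}\; f\, \varphi(f,\omega)\; q_\kappa ,
$$
where $p = (s,\omega,\kappa)$ and $y$ is an ascending word with last letter $f$.
\item A \emph{spent block} consists of a left head, an arbitrary word of tape letters, and a
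right head, in this order.
\item A \emph{final block} is any word that begins with $\Hd$ and contains no markers.
\end{itemize}
Let $\Left$ be the set of pop blocks and spent blocks. Let $\Right$ be the set of push blocks,
spent blocks and final blocks. For a word $X$ without markers, put
$$
K(X) = (\Left\,\lhd)^*\ X\ (\rhd\,\Right)^* .
$$
This language is regular, and an automaton for it can be computed from $X$. A word of $K(X)$ is
divided by its markers into \emph{left blocks}, the \emph{main block} $X$, and \emph{right
blocks}. In particular, such a word determines $X$.

Consider a step $(s,av) \vdash (s',v\omega')$ with $v \ne \varepsilon$, and a code $X_0$ of
$(s,av)$. Write $X_0 = p\,c\,d\,y\,q$, where $cdy = [av]_i$, $y = [v]_{i+2}$, and $q = q_\kappa$.
Let $e$ and $f$ be the first and the last letter of $y$. Let $p'$ be as in the definition of a
pop block, and put $\varphi = \varphi(f,\omega')$ and $q' = q_{1-\kappa}$. We associate the
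following words with $X_0$ and the step; the last two are defined only if $s' \ne h$.
\begin{align*}
X_1 &= p'\,e\,d\,c\,p\,c\,d\,y\,q & X_4 &= p'\,y\,q \\
X_2 &= p'\,e\,d\,c\,d\,y\,q & X_5 &= p'\,y\,q\,f\,\varphi\,q' \\
X_3 &= p'\,e\,d\,y\,q & X_6 &= p'\,y\,\varphi\,q'
\end{align*}
Then $X_1$ is a pop block, $X_5$ is a push block, and $X_6$ is a code of $(s',v\omega')$. We have
\begin{equation}\label{Eq:step}
X_1 \lhd X_0 \Abs X_1 \Abs X_2 \Abs X_3 \Abs X_4,
\qquad
X_4 \rhd X_5 \Abs X_5 \Abs X_6 .
\end{equation}
The redexes are $X_0 \lhd X_0$, $cpc$, $dcd$, $ede$, $X_4 \rhd X_4$, and $fqf$. All six steps
are odd.

For a safe configuration $C$ that does not halt, let $\Main(C)$ consist of all codes of
configurations reachable from $C$, together with the words $X_1, \ldots, X_5$ associated with
these codes and all steps that apply to them. No word of $\Main(C)$ contains $\Hd$.

\begin{theorem}\label{Th:sim}
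Let $X$ be a code of a safe configuration $C$.
\begin{enumerate}
\item\label{Stm:run} If $C'$ is reachable from $C$ and its state is not $h$, then some word of
$K(X)$ reduces to a code of $C'$ by odd steps.
\item\label{Stm:final} If $C$ halts, then some word of $K(X)$ reduces to the one-letter word
$\Hd$ by odd steps.
\item\label{Stm:sound} If $C$ does not halt, $W \in K(X)$, and $W \Abs^* W'$, then
$W' \in K(Y)$ for some $Y \in \Main(C)$.
\end{enumerate}
\end{theorem}

The difficulty is in Statement~\ref{Stm:sound}. The blocks surrounding $X$ need not come from a
run, and steps may be applied to them in any order. We first look at the steps that take place
inside one block.

\begin{lemma}\label{Lm:blocks}
The sets $\Left$ and $\Right$ are closed under $\Abs$.
\end{lemma}

\begin{proof}
A final block stays final, since its first letter is preserved. In a block of any other kind,
each head occurs once, so a head can take part in a redex only as the gap. The first and the
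last letter cannot be gaps. Hence spent blocks stay spent, and a pop or push block becomes spent
if its inner head is the gap.

Any other redex of a pop block lies in $cdy$, because the letters of $edc$ are distinct. By
Lemma~\ref{Lm:asc}, the result is again a pop block. Any other redex of a push block lies in
$y$, because $f\,\varphi(f,\omega)$ is too short to contain one. By the same lemma, the result
is again a push block.
\end{proof}

\begin{lemma}\label{Lm:main}
If $C$ is safe and does not halt, then $\Main(C)$ is closed under $\Abs$.
\end{lemma}

\begin{proof}
In a word of $\Main(C)$, each head occurs once. By safety and Lemma~\ref{Lm:asc}, the tape part
of every code in $\Main(C)$ is irreducible. In the notation above, this applies to $cdy$ and to
$y\varphi$.

{\it Case 1,} a code or $X_4$. These words are irreducible.

{\it Case 2,} $X_1$. Neither $edc$ nor $cdy$ contains a redex, so the gap is $p$. Then $J$ is a
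suffix of $edc$ that begins with $c$. Hence $J = c$, and the result is $X_2$.

{\it Case 3,} $X_2$ or $X_3$. The ascending part ($cdy$, respectively $dy$) is irreducible, so a
redex starts at one of the tape letters before it. The factor of length two that starts there is
$ed$ or $dc$. It occurs only once in the word, since all later pairs of tape letters are
ascending. Therefore $|J| = 1$. The only such redexes are $dcd$ in $X_2$ and $ede$ in $X_3$, and
they give $X_3$ and $X_4$.

{\it Case 4,} $X_5$. Both $y$ and $f\varphi$ are factors of $y\varphi$, so the gap is $q$. Then
$J$ is a suffix of $y$ and a prefix of $f\varphi$. It is ascending, and it begins and ends with
$f$, so its length is one or five. In the second case $J = f\varphi$, and $y\varphi$ ends with
the square $\varphi\varphi$, which is impossible. Hence $J = f$, and the result is $X_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:sim}]
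1. Take a run of $n$ steps from $C$ to $C'$. Let $X_0^{(t)}, \ldots, X_6^{(t)}$ be the words
associated with step $t$, where $X_0^{(1)} = X$ and $X_0^{(t+1)} = X_6^{(t)}$. They exist because
all queues have length at least two. By~\eqref{Eq:step}, the word
$$
X_1^{(n)} \lhd \cdots \lhd X_1^{(1)} \lhd X \rhd X_5^{(1)} \rhd \cdots \rhd X_5^{(n)}
$$
of $K(X)$ reduces by odd steps to a code of $C'$.

2. Do the same for a halting run. In its last step we reach $X_4 = \Hd\,y\,q$. In place of the
last push block, use the final block $F = \Hd\,y\,q\,y^R\,\Hd$, where $y^R$ is $y$ written
backwards. Then $X_4 \rhd F \Abs F$ is an odd step. The word $F$ is a palindrome of odd length,
and repeatedly contracting its three central letters reduces it to $\Hd$.

3. We have $X \in \Main(C)$, so it suffices to consider one step applied to a word
$W \in K(Y)$ with $Y \in \Main(C)$. Let $JmJ$ be the redex.

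{\it Case 1.} $J$ contains a marker. If this marker is $\lhd$, then the step amounts to erasing
everything after one occurrence of $\lhd$, up to and including a later one. Thus it only removes
some left blocks with their markers. For $\rhd$ it likewise removes some right blocks.

{\it Case 2.} The redex contains no marker. Then it lies inside one block, and we apply
Lemma~\ref{Lm:blocks} or Lemma~\ref{Lm:main}.

{\it Case 3.} $J$ contains no marker, and $m = \lhd$. Let $F$ and $G$ be the blocks to the left
and to the right of this marker. Then $J$ is a suffix of $F$ and a prefix of $G$, and the step
merges the two blocks by overlapping them along $J$. Here $F \in \Left$, and $G$ is a left block
or $Y$. So $J$ begins with a left head and ends with a right head. If $J = F$, then the merged
block is $G$, and we are done. Otherwise $F$ is a pop block, and $J$ is its suffix starting at
the inner head. Thus $J$ is an ascending word between two matched heads.

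{\it Subcase 3.1.} $G$ is a left block. Its only right head is its last letter, so $J = G$. The
merged block is $F$, which lies in $\Left$.

{\it Subcase 3.2.} $G = Y$. The word $J$ is not a prefix of any $X_1$, which has two left heads
before its right head. It is not a prefix of any $X_2$ or $X_3$, since $ed$ is not ascending. It
is not a prefix of any $X_4$ or $X_5$, since $p'$ and $q$ are unmatched. So $Y$ is a code, and
$J = Y$. By the definition of a pop block, the rule of $F$ applies to the configuration coded by
$Y$, and $F$ is the word $X_1$ associated with this step. The merged block is $F$, and it becomes
the main block.

{\it Case 4.} $J$ contains no marker, and $m = \rhd$. Define $F$ and $G$ as before. Now
$G \in \Right$, and $F$ is a right block or $Y$. If $F$ is a final block, then so is the merged
block. Otherwise $F$ does not contain $\Hd$, so $G$ is not final either. Again $J$ begins with a
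left head and ends with a right head. If $J = G$, then the merged block is $F$, and we are done.
Otherwise $G$ is a push block, and $J$ is its prefix ending at the inner head. Thus $J$ is an
ascending word between two unmatched heads.

{\it Subcase 4.1.} $F$ is a right block. Its only left head is its first letter, so $J = F$. The
merged block is $G$, which lies in $\Right$.

{\it Subcase 4.2.} $F = Y$. The word $J$ must be the suffix of $Y$ that starts at its last left
head. In a code and in $X_1$, this suffix has matched heads. In $X_2$ and $X_3$, its tape part is
not ascending. In $X_5$, it has two right heads. So $Y$ is some $X_4$, and $J = Y$. A push block
is determined by its prefix ending at the inner head, so $G$ is the corresponding $X_5$. The
merged block is $G$, and it becomes the main block.
\end{proof}

We shall use the theorem through two consequences. For $\gamma \in \Af^+$ and $j \ge 1$, choose
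a code $X$ of $C(\tau^{4j}\gamma)$ in some fixed computable way, and put
$K_j(\gamma) = K(X)$.

\begin{corollary}\label{Cor:tags}
If $\gamma \Rightarrow^* \delta$, then each $K_j(\gamma)$ contains a word that reduces to $\Hd$
by odd steps. If $\gamma \not\Rightarrow^* \delta$ and $j \ne j'$, then a word of $K_j(\gamma)$
and a word of $K_{j'}(\gamma)$ never reduce to the same word under $\Abs^*$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{Lm:queue} and Statement~\ref{Stm:final} of
Theorem~\ref{Th:sim}. For the second, Statement~\ref{Stm:sound} shows that whatever a word of
$K_j(\gamma)$ reduces to has its main block in $\Main(C(\tau^{4j}\gamma))$. A code in this set
has $8j-1$ or $8j$ tape letters that carry tagged symbols. Each of $X_1, \ldots, X_5$ differs
from $X_0$ or from $X_6$ by at most three tape letters. So the number of such letters in the main
block lies between $8j-4$ and $8j+3$, and it determines $j$.
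\end{proof}

\begin{corollary}\label{Cor:reach}
Let $X$ be a code of $C(\delta)$. If $\gamma \Rightarrow^* \delta$, then some word of $K(X)$
reduces to a code of $C(\gamma)$ by odd steps. Conversely, if some word of $K(X)$ reduces to a
code of $C(\gamma)$ under $\Abs^*$, then $\gamma \Rightarrow^* \delta$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{Lm:queue} and Statement~\ref{Stm:run} of
Theorem~\ref{Th:sim}. For the converse, recall that $C(\delta)$ does not halt. A code has no
markers, so by Statement~\ref{Stm:sound} the code in question belongs to $\Main(C(\delta))$. None
of $X_1, \ldots, X_5$ is an ascending word between two matched heads. Hence $C(\gamma)$ is
reachable from $C(\delta)$, and Lemma~\ref{Lm:queue} applies.
\end{proof}

\section{Embedding of Absorbing Contraction into Contraction}\label{S:embed}

Ordinary contraction cannot erase a letter between two copies of a word. It can, however, erase
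the \emph{junction} between them, that is, the two-letter factor formed by the last letter of one
copy and the first letter of the other. We therefore represent the letters of $\Delta$ by
junctions.

The letters of the new alphabet $\Gamma$ have two \emph{colours}, $0$ and $1$. The letters of
colour $i$ are $\lambda_i$, $\rho_i$, and two letters $m_i^-$ and $m_i^+$ for each
$m \in \Delta$. The two-letter words $m_0^- m_1^+$ and $m_1^- m_0^+$ are the \emph{signals} for
$m$. A non-empty word over $\Gamma$ is \emph{legal} if it is stutter-free and each of its
two-letter factors with different colours is a signal. Reducts of legal words are legal. For a
legal word $z$, let $\pi(z) \in \Delta^*$ be the sequence of letters signalled in $z$, from left
to right. If $K \subseteq \Delta^*$ is regular, then so is
$$
\widetilde{K} = \{ z \mid \text{$z$ is legal and $\pi(z) \in K$} \},
$$
and an automaton for $\widetilde{K}$ can be computed from one for $K$.

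Let $\Omega_i$ be a word that lists every letter of colour $i$ once, beginning with $\lambda_i$
and ending with $\rho_i$. A \emph{stretch} of a word is a maximal factor of one colour. A legal
word is \emph{full} if each of its stretches, of colour $i$ say, has the factor $\Omega_i$. For
$W = m\,n \ldots \in \Delta^+$, put
$$
\widehat{W} = \Omega_0\ m_0^- m_1^+\ \Omega_1\ n_1^- n_0^+\ \Omega_0 \ldots,
$$
with one signal for each letter of $W$, and with $\Omega_0$ or $\Omega_1$ at the end. This word
is full, and $\pi(\widehat{W}) = W$.

\begin{theorem}\label{Th:embed}
\begin{enumerate}
\item\label{Stm:down} If $z$ is legal and $z \to^* z'$, then $\pi(z) \Abs^* \pi(z')$.
\item\label{Stm:up} If $W$ reduces to $W'$ by odd steps, then there is a legal word $z$ with
$\pi(z) = W$ and $z \to^* \widehat{W'}$.
\item\label{Stm:sqfree} If $W$ is irreducible, then $\widehat{W}$ is square-free.
\end{enumerate}
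\end{theorem}

\begin{proof}
1. Consider one step $z = uxxv \to uxv = z'$. If $x$ has only one colour, then $xx$ contains no
signal, and $\pi(z') = \pi(z)$. Otherwise $J = \pi(x)$ is non-empty. Let $m$ be the letter
signalled at the junction of the two copies of $x$, or $\varepsilon$ if that junction is not a
signal. Then $\pi(z) = UJmJV$ and $\pi(z') = UJV$. Here $U$ lists the signals that start in $u$,
and $V$ lists those that end in $v$.

2. By induction on the number of steps, it is enough to prove the following. If $z'$ is full,
$\pi(z') = UJV$ with $|J|$ odd, and $m \in \Delta$, then there is a full word $z$ with
$\pi(z) = UJmJV$ and $z \to^* z'$.

Let $r$ be the stretch of $z'$ just before the first signal of $J$, and let $r'$ be the stretch
just after its last signal. Since $|J|$ is odd, their colours are different, say $i$ and $1-i$.
First duplicate an occurrence of $\Omega_i$ in $r$ and an occurrence of $\Omega_{1-i}$ in $r'$.
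The word remains full, and $\pi$ does not change. Now duplicate the factor that starts at $m_i^+$
in the first copy of $\Omega_i$ and ends at $m_{1-i}^-$ in the second copy of $\Omega_{1-i}$.
The new junction is the signal $m_{1-i}^- m_i^+$, so the resulting word $z$ is legal and
$\pi(z) = UJmJV$. The stretch before this junction contains the first copy of $\Omega_{1-i}$,
and the stretch after it contains the second copy of $\Omega_i$. Every other stretch is a copy of
an old one. Hence $z$ is full.

3. As in the proof of Statement~\ref{Stm:down}, a square with both colours would give a redex
in $W$. A square of one colour $i$ lies in a stretch, which is $\Omega_i$ with at most one extra
letter on each side. The letters $\lambda_i$ and $\rho_i$ occur once in this stretch, so the
square lies strictly between them. But there all letters are distinct.
\end{proof}

From now on, $\sigma_0$ and $\sigma_1$ are two new letters, called \emph{separators}, and $g$ is
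an $\ell$-uniform square-free morphism from $(\Gamma \cup \{\sigma_0,\sigma_1\})^*$ to
$\{\La,\Lb,\Lc\}^*$, as provided by Theorem~\ref{Th:Brand}.

\section{Undecidability of Duplication Languages}\label{S:undec}

\begin{theorem}\label{Th:main}
Let $w$ be a word with at least three distinct letters. Then the following problem is
r.e.-complete: given a finite automaton over the letters of $w$, decide whether it accepts a word
of $D(w)$.
\end{theorem}

For the particular seed $g(\widehat{\Hd})$, the result follows quickly from the previous
sections. For an arbitrary seed we first generate a suitable factor by Lemma~\ref{Lm:factor}.
This leaves extra material on both sides, which may take part in contractions and spoil the
simulation. We make no attempt to control this material, apart from its length. Instead, we run
so many independent copies of the simulation side by side that it cannot spoil them all.

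Let $\La$, $\Lb$, $\Lc$ be three distinct letters of $w$, and put $z_0 = \widehat{\Hd}$. By
Lemma~\ref{Lm:factor}, there is a word $S$ such that
\begin{equation}\label{Eq:seed}
w\ g(\sigma_0\, z_0\, \sigma_1\, z_0)\ S \to^* w .
\end{equation}
Let $n = |w| + |S|$, and fix an even number $k > n(n+2) + |w|$. These choices depend only on $w$.
For $\gamma \in \Af^+$, write $\widetilde{K}_j$ for $\widetilde{K_j(\gamma)}$, and consider the
regular language
$$
R_\gamma = w\ g\bigl(\sigma_0\, \widetilde{K}_1\, \sigma_1\, \widetilde{K}_2\, \sigma_0\,
\widetilde{K}_3 \cdots \sigma_1\, \widetilde{K}_k\bigr)\ S ,
$$
in which the separators alternate.

\begin{lemma}\label{Lm:encoding}
The following are equivalent:
\begin{enumerate}
\item $\gamma \Rightarrow^* \delta$;
\item $R_\gamma \cap D(w) \ne \varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
\fbox{$1 \Rightarrow 2$} By Corollary~\ref{Cor:tags} and Theorem~\ref{Th:embed}, each
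$\widetilde{K}_j$ contains a word with the reduct $z_0$. So some word of $R_\gamma$ has the reduct
$w\, g(\sigma_0 z_0 \sigma_1 z_0)^{k/2}\, S$. Contracting the power and
applying~\eqref{Eq:seed}, we obtain $w$.

\fbox{$2 \Rightarrow 1$} Suppose $\gamma \not\Rightarrow^* \delta$. We show that every reduct of
a word of $R_\gamma$ is longer than $w$.

Call a word \emph{admissible} if it has the form
$z = \sigma_0 Z_1 \sigma_1 Z_2 \cdots \sigma_1 Z_k$, where $Z_j$ is a reduct of a word of
$\widetilde{K}_j$. Such a word is stutter-free. By Theorem~\ref{Th:embed} and
Corollary~\ref{Cor:tags}, the words $\pi(Z_j)$ are pairwise distinct, and hence so are the $Z_j$.
Consequently, no factor that begins and ends with two different occurrences of separators can
occur twice in $z$.

It follows that no square $xx$ in $z$ contains a separator. Indeed, the separators alternate, so
$x$ contains an even number of them, and it cannot contain two or more. Thus reducts of
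admissible words are admissible.

A \emph{mark} is an occurrence of $g(\sigma_0)$ or $g(\sigma_1)$. By Lemma~\ref{Lm:code}, the
marks in $g(z)$ are exactly the images of the separators of $z$. Say that a word has
\emph{rank} $r \ge 0$ if it can be written as $UMV$, where
\begin{itemize}
\item $M$ is a factor of $g(z)$ for some admissible $z$;
\item $|U| + |V| \le n - r$;
\item $M$ contains at least $k - r(n+2)$ marks.
\end{itemize}
The words of $R_\gamma$ have rank $0$. A rank is at most $n$, so a word that has a rank contains
at least $k - n(n+2) > |w|$ marks, and is longer than $w$. It remains to show that contracting a
square $xx$ in a word of rank $r$ gives a word of rank $r$ or $r+1$.

{\it Case 1.} The square lies inside $M$, say $M = uxxv$. By Lemma~\ref{Lm:code}, the same
contraction turns $g(z)$ into $g(z')$, where $z \to z'$. So $uxv$ is a factor of $g(z')$, and
$z'$ is admissible. The square contracted in $z$ contains no separator. By the same lemma, no
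mark lies inside $xx$, and $|x| \ge \ell$. Hence each mark of $M$ either starts in $u$ and lies
in $ux$, or ends in $v$ and lies in $xv$. These give distinct marks of $uxv$, and the result has
rank $r$.

{\it Case 2.} The square contains a letter of $V$. Then its last letter lies in $V$, and we
perform the contraction by erasing the second copy of $x$. This decreases $|U| + |V|$, and removes
from $M$ a suffix $y$, possibly empty. We count the marks inside $y$. Each of them has a twin
$|x|$ positions to the left, in the first copy of $x$. At most $n$ twins start in $U$, and the
others lie in $M$. If two twins lay in $M$, then the factor extending from one to the other would
occur twice in $g(z)$. By Lemma~\ref{Lm:code}, a factor of $z$ extending from one separator to
another would then occur twice, which is impossible. So $y$ contains at most $n+1$ marks. At most
one further mark straddles the left end of $y$. Thus $M$ loses at most $n+2$ marks, and the
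result has rank $r+1$.

{\it Case 3.} The square contains a letter of $U$. This is the mirror image of Case~2: we erase
the first copy of $x$, and $M$ loses a prefix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
A word has finitely many reducts, so $D(w)$ is recursive and the problem is r.e. An automaton for
$R_\gamma$ can be computed from $\gamma$. Hardness follows from Lemma~\ref{Lm:encoding} and
Theorem~\ref{Th:Post}.
\end{proof}

If $w$ has at most two distinct letters, then $D(w)$ is regular~\citep{BV,DMP}, and the problem
is decidable. So Theorem~\ref{Th:main} determines its status for every seed.

\begin{corollary}\label{Cor:grammars}
If $w$ has at least three distinct letters, then $D(w)$ is not an indexed language, is not a
parallel multiple context-free language, and belongs to no level of the OI-hierarchy.
\end{corollary}

\begin{proof}
Each of these classes is effectively closed under intersection with regular languages and has a
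decidable emptiness problem; see \citet{Aho}, \citet{Seki}, and \citet{Damm}, respectively. A
grammar for $D(w)$ in one of them would therefore decide the problem of Theorem~\ref{Th:main}.
\end{proof}

These classes all contain the context-free languages, and the same proof applies to any other
class with the two properties just used.

\section{Undecidability of Duplication Roots}\label{S:root}

In Theorem~\ref{Th:main} the seed is fixed and the automaton varies. We now fix the automaton
and vary the seed. \citet{Leupold} showed that the duplication root of a regular language need
not be regular. In fact it need not be computable.

\begin{theorem}\label{Th:root}
There is a regular language $R \subseteq \{\La,\Lb,\Lc\}^*$ such that neither $R\Down$ nor the
duplication root of $R$ is recursive.
\end{theorem}

\begin{proof}
Let $X$ be a code of $C(\delta)$, and put $R = g\bigl(\widetilde{K(X)}\bigr)$. Given
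$\gamma \in \Af^+$, consider the finitely many words $g(\widehat{Y})$, where $Y$ is a code of
$C(\gamma)$. Each $Y$ is irreducible by Lemmas~\ref{Lm:queue} and~\ref{Lm:asc}. By
Theorem~\ref{Th:embed} and the choice of $g$, each $g(\widehat{Y})$ is square-free. So it belongs
to the root of $R$ if and only if it belongs to $R\Down$.

If $\gamma \Rightarrow^* \delta$, then Corollary~\ref{Cor:reach} and Theorem~\ref{Th:embed} give
a code $Y$ of $C(\gamma)$ and a word $z \in \widetilde{K(X)}$ with $z \to^* \widehat{Y}$. Hence
$g(\widehat{Y}) \in R\Down$.

Conversely, let $g(z) \to^* g(\widehat{Y})$, where $z \in \widetilde{K(X)}$. Then
$z \to^* \widehat{Y}$ by Lemma~\ref{Lm:code}, and $\pi(z) \Abs^* Y$ by Theorem~\ref{Th:embed}.
Corollary~\ref{Cor:reach} yields $\gamma \Rightarrow^* \delta$.

Thus a decision procedure for either set would decide whether $\gamma \Rightarrow^* \delta$,
contrary to Theorem~\ref{Th:Post}.
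\end{proof}

\section{Kleene Algebras with Contraction}\label{S:KA}

We now return to logic. A \emph{Kleene algebra} is an idempotent semiring with an operation
${}^*$ such that $x^*y$ is the least $z$ with $y + xz \le z$, and $yx^*$ is the least $z$ with
$y + zx \le z$. The equational theory of Kleene algebras is that of regular
expressions~\citep{Kozen}, and so it is decidable. Commutativity conditions on some of the
generators can make it undecidable; see \citet{XZKW} for the exact borderline. Here we add the
contraction axiom $x \le xx$, for all $x$. Algebras that satisfy it are called
\emph{square-increasing}. Unlike the systems of \citet{CH} and \citet{KKNS}, this theory has no
divisions.

\begin{theorem}\label{Th:KA}
The equational theory of square-increasing Kleene algebras is r.e.-complete. It is already
r.e.-hard for inequalities $\La\Lb\Lc \le E$, where $E$ is a regular expression in the variables
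$\La$, $\Lb$, $\Lc$.
\end{theorem}

\begin{proof}
The class has a finite first-order axiomatisation, so its equational theory is r.e. Let $L(E)$
be the language of $E$. By Theorem~\ref{Th:main}, it suffices to show that $\La\Lb\Lc \le E$ is
valid if and only if $\La\Lb\Lc \in L(E)\Down$.

Suppose $z \in L(E)$ and $z \to^* \La\Lb\Lc$. Then $z \le E$ holds in every Kleene algebra, and
$\La\Lb\Lc \le z$ follows from $x \le xx$ by monotonicity of the product.

For the converse, consider the languages $L \subseteq \{\La,\Lb,\Lc\}^*$ with $L\Down = L$. Take
union as addition, $(LL')\Down$ as the product, $\{\varepsilon\}$ as the unit, and $(L^*)\Down$
as the star. The map $L \mapsto L\Down$ preserves arbitrary unions, and
$(L\Down\; L'\Down)\Down = (LL')\Down$ holds for all languages. Hence the product is associative
and distributes over arbitrary unions, and the star of an element is the union of its powers. So
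we have a Kleene algebra. It is square-increasing, since every word $x$ is a reduct of $xx$.
Interpret each variable by the singleton of the corresponding letter. Then $E$ denotes
$L(E)\Down$, and $\La\Lb\Lc$ denotes $\{\La\Lb\Lc\}$. Validity of the inequality therefore gives
$\La\Lb\Lc \in L(E)\Down$.
\end{proof}

The algebra in this proof is $*$-continuous, that is, $xy^*z$ is the supremum of the elements
$xy^nz$. So the lower bound also holds for $*$-continuous square-increasing Kleene algebras.

\section{Conclusions and Future Work}\label{S:future}

We have shown that contraction on words, with a finite automaton as the only additional device,
can simulate an arbitrary word rewriting system. This makes the intersection of $D(w)$ with
regular languages undecidable exactly when $w$ has at least three distinct letters. It also
places these languages outside the standard grammar hierarchies with decidable emptiness, and
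gives a non-recursive duplication root and an undecidable variant of Kleene algebra.

Our automata are large, and they check global properties of a word. It would be interesting to
know for which natural subclasses of the regular languages the problem of Theorem~\ref{Th:main}
is decidable. Locally testable languages are a first candidate.

The simulation needs squares of unbounded length only where a block is attached to the current
configuration, and in the initial copying of the simulation in Section~\ref{S:undec}. Some
unbounded squares are unavoidable, since bounded duplication languages are context-free. One may
ask which other restrictions on the duplicated factors restore decidability.

Finally, Theorem~\ref{Th:root} concerns membership in the duplication root of a regular language.
Our construction does not tell whether one can decide that such a root is finite, because blocks
that take no part in a run may have long square-free reducts of their own.

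\end{document}
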